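\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}

\begin{document}
\title[Simplicial formulas for reductive groups]{Simplicial formulas for all Cheeger--Chern--Simons invariants of reductive groups}
\author{Claude}
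\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact simplicial formula for every Cheeger--Chern--Simons invariant of a boundary-unipotent representation in a real or complex reductive group. It holds in every odd dimension from three on and for every integral characteristic class, and it loses no torsion. Each simplex contributes an explicit sum of multiple polylogarithms, and a constant that is read off a finite table from the signs of finitely many polynomials. For Chern classes the constant is zero.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a Lie group with finitely many components. An invariant polynomial $P$ of degree $n$, together with an integral lift $u\in H^{2n}(BG;\Z)$ of its Chern--Weil class, determines a Cheeger--Chern--Simons class
\[\hat c_{P,u}\colon H_{2n-1}(G)\to\C/\Z\]
on the homology of $G$ made discrete \cite{CS}. For $G=\PSL(2,\C)$ and $n=2$ one obtains the volume and Chern--Simons invariant of a hyperbolic $3$--manifold. It is an old problem to express these classes as sums over the simplices of a triangulation.

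For $n=2$ much is known. Dupont \cite{Dupont} found a dilogarithm formula for $\SL(2,\C)$ modulo $\Q$, and exact formulas are due to Neumann \cite{Neumann} and Goette--Zickert \cite{GZ}. Zickert \cite{Zickert} computed the invariant of a boundary-parabolic $\PSL(2,\C)$--representation from purely local data, namely logarithms attached to the edges of a triangulation. Garoufalidis--Thurston--Zickert \cite{GTZ} extended this to $\SL(N,\C)$, and Goncharov--Kislinskyi \cite{GK} constructed cocycles for the second motivic Chern class of simply connected simple groups.

For larger $n$ the literature concerns Chern classes, with real or rational coefficients. Higher logarithms were constructed in \cite{HM,Hain}, and polylogarithmic cocycles for the real Borel class in \cite{GonArakelov,KRS}. Goncharov \cite{GonExp} gives local formulas in rational Deligne cohomology for $n\leq4$ and leaves $n>4$ open. Kerr--Lewis--Lopatto \cite{KLL} give an integral formula for a regulator on $H_{2n-1}(\GL(n,\C))$ modulo $\Q$, and suggest that it should make sense modulo $\Z$.

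In this paper we extend Zickert's theorem to all real and complex reductive groups, all $n\geq2$ and all pairs $(P,u)$. Let $\rho$ be a decorated boundary-unipotent $G$--representation of a triangulated tame $(2n-1)$--manifold. Write $P$ as a linear combination, with coefficients $\lambda_j$, of the $n$--th Chern polynomials of $G$--modules $V_j$. Our main result, Theorem \ref{main}, is that
\[\hat c_{P,u}(\rho)=\sum_\Delta\epsilon_\Delta\Big(\sum_j\lambda_jL_{V_j}(\Delta)+\beta(\Delta)\Big)\in\C/\Z\]
for any generic labeling of the vertices. Here $L_V$ is an explicit sum of multiple polylogarithms of weight $n$, and $\beta$ is a \emph{step function}: it has finitely many values, each taken on a semialgebraic set. Neither function depends on the manifold or on $\rho$. The formula thus takes a bounded number of operations per simplex, and no equations have to be solved on the manifold.

There are two ingredients. The first is the function $L_V$, which is constructed in Sections \ref{aomotosec} and \ref{cocyclesec} from Aomoto's integrals \cite{Aomoto}. The main issue is to choose branches consistently. We borrow Zickert's idea of making all choices on the edges: an edge carries a matrix, and we join this matrix to the identity by a path. Along the paths the matrices no longer come from a flat bundle, but the functional equations persist, and the defect at the end point is an integer.

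The second ingredient is needed because Chern classes do not generate $H^*(BG;\Z)$. For example, they only give the multiples of $60$ in $H^4(BE_8;\Z)=\Z$, and they may miss torsion classes altogether. A formula for vector bundles therefore determines at best a multiple of $\hat c_{P,u}$. Some correcting cochain exists for formal reasons, and the point is that it can be taken to be a step function. This rests on Theorem \ref{stepthm}, which shows that invariant step functions compute the cohomology of $BG$ with arbitrary coefficients. It is a semialgebraic counterpart of Wigner's theorem on measurable cochains \cite{Wigner}. Semialgebraic geometry was used earlier by Gromov \cite{Gromov} and Bucher-Karlsson \cite{Bucher} to find bounded and finite valued cocycles for real primary classes.

Sections \ref{ccssec} and \ref{relsec} contain the definitions, including that of the invariant in the presence of cusps. Section \ref{mainsec} contains the main theorem and a discussion of its limits.

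\section{Cheeger--Chern--Simons classes}\label{ccssec}
In this section we fix notation and describe the classes by differential forms.

Throughout, $n\geq2$, and $G$ is the group of real points of a reductive linear algebraic group $\mathbf G$ over $\R$, not necessarily connected. We take $G$ to be Zariski dense in $\mathbf G$. Complex reductive groups and compact Lie groups are of this form. A \emph{module} is a finite dimensional algebraic representation of $\mathbf G(\C)$. We write $H_*(G)$ for the homology of the discrete group $G^\delta$, and $BG$ for the classifying space of the Lie group.

Let $P$ be a complex valued invariant polynomial of degree $n$, and let $u\in H^{2n}(BG;\Z)$ map to its Chern--Weil class. By \cite{CS} there is a unique natural differential character $\hat c_{P,u}$ of $G$--bundles with connection whose curvature is the Chern--Weil form of $P$ and whose characteristic class is $u$. On flat bundles it is a class in $H^{2n-1}(-;\C/\Z)$ with Bockstein $-u$. For a module $V$ we let $P_V$ be the $n$--th Chern polynomial and put $\hat c_V=\hat c_{P_V,c_n(V)}$.

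\begin{lemma}\label{span}
Every $P$ is a finite sum $\sum_j\lambda_jP_{V_j}$ with $\lambda_j\in\C$ and $\dim V_j\geq n$.
\end{lemma}
\begin{proof}
Regular functions on $\mathbf G(\C)$ surject onto $n$--jets at the identity. By reductivity the same holds for conjugation invariant functions, and these are spanned by characters. Hence $P$ is a combination of polynomials $\tr_V(\xi^n)$. Now $P_{V^{\oplus k}}$ is a polynomial in $k$ whose linear coefficient is a non-zero multiple of $\tr_V(\xi^n)$. Finally, $P_V=0$ if $\dim V<n$.
\end{proof}

Let $V$ have dimension $N\geq n$, put $r=N-n+1$, and define
\[X_V=V^r\times(V^*)^r,\qquad Y_V=\{(v,\ell)\in X_V\mid \ell^b(v^a)=\delta_{ab}\}.\]
The space $Y_V=\GL(N,\C)/\GL(n-1,\C)$ retracts onto the Stiefel manifold $U(N)/U(n-1)$. It is $(2n-2)$--connected, and $H_{2n-1}(Y_V)=\Z$ is generated by the \emph{standard sphere}. On this sphere $V=\C^{r-1}\oplus\C^n$, the first $r-1$ vectors and covectors are the standard ones, $v^r$ is a unit vector in $\C^n$, and $\ell^r=\overline{v^r}$.

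Given a bundle with connection, the pullback of the associated $V$--bundle to the associated $Y_V$--bundle is the sum of a trivial bundle and a bundle of rank $n-1$. Give the first summand the trivial connection and the second the projected one. The $n$--th Cheeger--Simons character of the sum is zero. Hence the pullback of $\hat c_V$ is given by integration of the transgression form $\theta_V$ between this connection and the original one. The form $d\theta_V$ is the Chern form, and by the Gauss--Bonnet--Chern formula $\theta_V$ has integral $-1$ over the standard sphere. For flat bundles, $\theta_V$ is induced by a closed $\GL(V)$--invariant holomorphic form on $Y_V$.

\begin{lemma}\label{kappa}
Let $P=\sum\lambda_jP_{V_j}$, $Y=\prod Y_{V_j}$ and $Y_G=EG\times_GY$. There is a homomorphism $\kappa\colon H_{2n-1}(Y_G)\to\C/\Z$ such that
\[\hat c_{P,u}(z)=\sum_j\lambda_j\int_zs^*\theta_{V_j}+\kappa(s_*z)\]
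for every bundle with connection, every section $s$ of the associated $Y$--bundle and every cycle $z$ in the base.
\end{lemma}
\begin{proof}
The character $\hat c_{P,u}-\sum\lambda_js^*\theta_{V_j}$ has zero curvature, so it is a cohomology class. It is natural, and therefore homotopy invariant and independent of the connection. It is thus a characteristic class of bundles with a section, and these are classified by $Y_G$.
\end{proof}

\section{Relative homology and the fundamental class}\label{relsec}
Fix a cocharacter $\mu$ of $\mathbf G$ defined over $\R$, and let
\[U=\{g\in G\mid\lim_{t\to0}\mu(t)g\mu(t)^{-1}=1\}.\]
The unipotent radical of any parabolic subgroup is of this form. The element $\mu(2)$ normalizes $U$, so it acts on $G/U$ from the right and on $H_*(G,U)$. We denote the action by $\varphi$.

\begin{lemma}\label{psi}
Let $k\geq2$. There is a unique $\varphi$--invariant retraction $\Psi\colon H_k(G,U)\to H_k(G)$. If $f\colon H_k(G,U)\to\C/\Z$ is a homomorphism such that $f\circ(\varphi-1)$ has finitely generated image, then $f=f|_{H_k(G)}\circ\Psi$.
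\end{lemma}
\begin{proof}
The group $U$ has a central series whose quotients are real vector spaces on which conjugation by $\mu(2)$ is multiplication by a positive power of $2$. The homology of a vector space in positive degrees is its exterior algebra over $\Q$. By the Hochschild--Serre spectral sequence, $H_j(U)$ is for $j>0$ a $\Q$--vector space with a finite filtration on whose quotients $\mu(2)$ acts by positive powers of $2$. So $\varphi-1$ is bijective on $H_j(U)$, while it is zero on $H_j(G)$. It follows that $H_j(U)\to H_j(G)$ is zero, and that
\[0\to H_k(G)\to H_k(G,U)\to H_{k-1}(U)\to0\]
is exact. The snake lemma identifies $H_k(G)$ with the $\varphi$--coinvariants of $H_k(G,U)$, which gives $\Psi$. Lastly, $f\circ(\varphi-1)$ factors through the divisible group $H_{k-1}(U)$, so it vanishes if its image is finitely generated.
\end{proof}

\subsection{Generic tuples}
Let $X$ be a product of spaces $X_V$, and let $G$ act diagonally on $S=G\times X$. By a \emph{tuple} we mean a sequence $(x_0,\dots,x_k)$ with $x_0\in S\sqcup G/U$ and $x_i\in S$ for $i>0$. It is \emph{ideal} if $x_0\in G/U$.

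\begin{defn}
An \emph{exceptional set} is a $G$--invariant, nowhere dense, semialgebraic set $\Sigma$ of tuples of length at most $2n+1$. A tuple $x$ is \emph{generic} with respect to $\Sigma$ if, for all $y$ in a dense open subset of $S^{2n+1}$, no subsequence of $(x,y)$ lies in $\Sigma$.
\end{defn}

Subsequences of generic tuples are generic. By Fubini's theorem, the non-generic tuples form a nowhere dense semialgebraic set, and a generic tuple remains generic when almost any point of $S$ is appended. Coning by such a point shows that the chain complex $C_*$ spanned by the generic tuples is a resolution of $\Z$. It is free over $\Z[G]$ apart from the summand $\Z[G/U]$ of $C_0$. The coinvariants of $C_*/\Z[G/U]$ form the mapping cone of the map from the $U$--coinvariants to the $G$--coinvariants of the non-ideal part. They therefore compute $H_*(G,U)$. This holds for every $\Sigma$, so we are free to enlarge $\Sigma$.

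\subsection{Decorated representations}
Let $M$ be \emph{tame}, i.e.~the interior of a compact oriented manifold $\bar M$, of dimension $2n-1$. Collapse each boundary component of $\bar M$, and of its universal cover, to an \emph{ideal point}. A \emph{decoration} of a representation $\rho\colon\pi_1(M)\to G$ is an equivariant map from the ideal points of the cover to $G/U$. It exists if and only if $\rho$ takes each peripheral subgroup into a conjugate of $U$, and we then call $\rho$ \emph{boundary-unipotent}.

We use triangulations of the collapsed space in which the simplices have compatible vertex orderings, and the ideal points are vertices that occur only in position $0$. A \emph{labeling} extends the decoration by an equivariant map from the other vertices of the cover to $S$. It is \emph{generic} if each simplex carries a generic tuple. The barycentric subdivision of any ideal triangulation, ordered by dimension, is a triangulation of this kind. Almost every labeling of it is generic, since the vertices of a simplex lie in distinct orbits.

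Let $\epsilon_\Delta=\pm1$ compare the ordering of a top simplex $\Delta$ with the orientation of $M$. The cycle $\sum\epsilon_\Delta\Delta$ defines the \emph{fundamental class} $[\rho]\in H_{2n-1}(G,U)$, as in \cite{Zickert,GTZ}. It depends only on the decorated representation. Indeed, $\pi_1(M)$ acts freely on the cells other than the ideal points, so an equivariant chain map to $C_*$ extending the decoration is unique up to homotopy, and two triangulations are compared by cellular approximation.

\begin{defn}\label{invdef}
The \emph{Cheeger--Chern--Simons invariant} of a decorated representation is $\hat c_{P,u}(\rho)=\hat c_{P,u}(\Psi[\rho])$.
\end{defn}

\begin{remark}
For closed $M$ this is the usual invariant. The extensions of $\hat c_2$ to $H_3(G,U)$ in \cite{Zickert,GTZ} do not depend on the decoration, and every class of degree $3$ comes from a manifold. They are thus $\varphi$--invariant, and agree with Definition \ref{invdef} up to normalization.
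\end{remark}

\begin{prop}
If $G$ is complex and connected and $U$ is maximal unipotent, then $\Psi[\rho]$ is independent of the decoration.
\end{prop}
\begin{proof}
Let $T$ be the maximal torus centralizing $\mu$. By uniqueness, $\Psi$ is $T$--invariant. Let $\Gamma$ be the image of a peripheral subgroup. If $\Gamma$ lies in two Borel subgroups, it lies in every member of a minimal gallery joining them. It is therefore enough to change the decoration at one end from $gU$ to $glU$, where $l$ is in the standard Levi factor of a parabolic subgroup containing $TU$ whose unipotent radical $U'$ contains $g^{-1}\Gamma g$.

This change adds to $[\rho]$ the cylinder on that end given by conjugation by $l$. The cylinder is the image of $(l-1)y$, where $y\in H_{2n-1}(G,U')$ is any class whose boundary is the class of the end. Apply Lemma \ref{psi} to $U'$, using a cocharacter that is central in the Levi factor. By uniqueness, the resulting retraction is $l$--invariant and is the composition of $H_{2n-1}(G,U')\to H_{2n-1}(G,U)$ with $\Psi$. So $\Psi$ kills the cylinder.
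\end{proof}

\section{Aomoto integrals of colored matrices}\label{aomotosec}
In this section we define the special functions in our formula and prove their integrality property. Fix $r\geq1$, and put
\[\Omega(y_0,\dots,y_k)=\sum_{q=0}^k(-1)^q\,d\log y_0\wedge\dots\wedge\widehat{d\log y_q}\wedge\dots\wedge d\log y_k.\]
This is a closed form on the torus in $\PP^k$.

A \emph{colored set} is a finite ordered set in which each element $p$ has a color $a(p)\in\{1,\dots,r\}$. It is \emph{full} if all colors occur. For a full set $R=\{0,\dots,k\}$, let $\Gamma_R\subset\PP^k$ consist of the points $[W]$ with
\[W_p=z_{a(p)}w_p,\qquad |z_a|=1,\qquad w_p\geq0,\qquad\sum_{a(p)=a}w_p=1\quad(1\leq a\leq r).\]
It is a product of simplices and an $(r-1)$--torus. We orient it by $(2\pi i)^{1-r}\Omega(W)$, which is real and non-zero on its interior. If $R$ is not full we put $\Gamma_R=0$. The coefficient of $d\log W_p$ in $\Omega(W)$ is $-(-1)^p\Omega(W_0,\dots,\widehat W_p,\dots,W_k)$, so
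\begin{equation}\label{bdry}
\partial\Gamma_R=\sum_p(-1)^p\,\Gamma_{R\setminus p}.
\end{equation}

A \emph{colored matrix} $Q$ is a complex matrix whose rows and columns form colored sets. A minor is \emph{full} if its rows and its columns are full. Let $J$ be the matrix with entry $1$ where the row and column have the same color, and $0$ elsewhere. We call $Q$ \emph{small} if the entries of $Q-J$ have modulus less than $1/r$. The linear forms $y_q=\sum_pW_pQ_{pq}$ then satisfy $|y_q-z_{a(q)}|<1$ on $\Gamma_R$, so they have no zeros there.

\begin{defn}
For a small square matrix $Q$ with rows $R=\{0,\dots,k\}$, let
\[A(Q)=(2\pi i)^{-k}\int_{\Gamma_R}\Omega(y_0,\dots,y_k).\]
The \emph{weight} of $Q$ is $d=k+1-r$.
\end{defn}

The function $A$ is holomorphic and is alternating in the rows and in the columns. For $r=1$ it is Aomoto's polylogarithm, and (i)--(iii) below are well known \cite{Aomoto,BGSV}. We write $Q_{\hat p}$ and $Q^{\hat q}$ for $Q$ with row $p$, respectively column $q$, removed.

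\begin{lemma}\label{props}
The following hold for small matrices.
\begin{enumerate}[(i)]
\item If $Q$ has one more row than columns, then $\sum(-1)^pA(Q_{\hat p})=0$. If it has one more column than rows, then $\sum(-1)^qA(Q^{\hat q})=0$.
\item If $\det Q=0$, then $A(Q)=0$. In weight $0$ we have $A(Q)=\det J$.
\item In positive weight,
$2\pi i\,dA(Q)=\sum_{p,q}(-1)^{p+q}A(Q_{\hat p}^{\hat q})\,d\log\det Q_{\hat p}^{\hat q}$.
\item $A(Q)=0$ unless both the rows and the columns are full.
\item Suppose that $Q_{pq}=0$ whenever $a(p)\leq b<a(q)$, and that the numbers of rows and of columns of color at most $b$ differ. Then $A(Q)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (i) is Stokes' theorem and \eqref{bdry}, and the second part holds already for the forms. If $\det Q=0$, the map $[W]\mapsto[y]$ has image in a hyperplane, so $\Omega(y)=0$. In weight $0$ the chain $\Gamma_R$ is closed, so $A(Q)=A(J)=\det J$. This proves (ii).

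For (iii), regard $\Omega(y)$ as a closed form in both $W$ and $Q$. For a tangent vector $\xi$ in the $Q$--direction, Cartan's formula gives $\xi\int_{\Gamma_R}\Omega(y)=\int_{\partial\Gamma_R}\iota_\xi\Omega(y)$. Fix $p$ and put $D_q=\det Q_{\hat p}^{\hat q}$, which we may assume to be non-zero. On $W_p=0$ we have $\sum(-1)^qD_qy_q=0$, so $\Omega(D_0y_0,\dots,D_ky_k)$ vanishes there. Contracting with $\xi$ and restricting to fixed $Q$ gives
\[\iota_\xi\Omega(y)|_{W_p=0}=\sum_q(-1)^q\,\xi(\log D_q)\,\Omega(y_0,\dots,\hat y_q,\dots,y_k).\]
Together with \eqref{bdry} this proves (iii). Since $A(J)=0$ in positive weight, (iv) follows from (ii) and (iii) by induction.

For (v), multiply the rows of color greater than $b$ by $\tau$, and the columns of color greater than $b$ by $\tau^{-1}$. For $|\tau|=1$ this amounts to a rotation of $\Gamma_R$, so $A$ is unchanged. Only one off-diagonal block of $Q$ is affected, and it is multiplied by $\tau$. Hence $A$ is holomorphic, and thus constant, on $|\tau|\leq1$. At $\tau=0$ the matrix is block diagonal with non-square blocks, and (ii) applies.
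\end{proof}

Let $Q(t)$ be a matrix of polynomials of weight $d\geq1$ with $Q(0)=J$, and suppose that its proper full minors are non-zero at $t=1$. Iterating (iii) shows that for small $t$
\begin{equation}\label{iter}
A(Q(t))=\frac1{(2\pi i)^d}\sum_{\sigma,\sigma'}\sgn(\sigma)\sgn(\sigma')\int_0^t d\log D_r\circ\dots\circ d\log D_{r+d-1}.
\end{equation}
Here $\sigma$ and $\sigma'$ run through the reorderings of the rows and of the columns that begin with the colors $1,\dots,r$, and $D_j(t)$ is the upper left $j\times j$ minor of the reordered matrix. The integrals are iterated integrals, with the leftmost form integrated first. They converge because $D_r(0)=1$.

\begin{defn}
We let $A[Q]$ be the right hand side of \eqref{iter} at $t=1$, where the path of integration is the segment $[0,1]$, indented to pass above any interior zeros of the minors.
\end{defn}

Factoring the polynomials $D_j$ expresses $(2\pi i)^dA[Q]$ as an integer combination of the multiple polylogarithms
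\[\int_0^1\frac{dt}{t-\zeta_1}\circ\dots\circ\frac{dt}{t-\zeta_d},\qquad D_{r+j-1}(\zeta_j)=0.\]
A related reduction for $r=1$, at the level of symbols, is in Charlton--Gangl--Radchenko \cite{CGR}. Since $A[Q]$ is the analytic continuation of the germ $A(Q(t))$, any linear relation among such germs also holds among the numbers $A[Q]$.

\begin{prop}\label{integer}
If $\det Q(1)=0$ and all proper minors of $Q(1)$ are non-zero, then $A[Q]\in\Z$.
\end{prop}
\begin{proof}
Choose the path of integration so that no proper minor vanishes on it for $t\neq0$. Let $\Pi\subset\PP^k$ be the union of the hyperplanes $W_p=0$, and $B_t$ the union of the hyperplanes $y_q=0$. Any $k+1$ of these linear forms that include some $W_p$ are independent, their determinant being a proper minor up to sign. So $\Pi\cup B_t$ has normal crossings along $\Pi$, and the spaces $\Pi\setminus B_t$ form a locally trivial family over the path for $t\neq0$, including $t=1$. Let $Z_t\in H_{k-1}(\Pi\setminus B_t)$ be the flat family of classes that equals $[\partial\Gamma_R]$ for small $t$.

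By Brieskorn's theorem \cite{Brieskorn}, the integral cohomology of the complement of a hyperplane arrangement is torsion free and generated by the forms $(2\pi i)^{-1}d\log(y_q/y_0)$. The periods on $Z_t$ of products of these forms are integers. They depend continuously on $t$ and vanish for small $t$. Hence $Z_t$ is null-homologous in $\PP^k\setminus B_t$ for every $t$.

Choose a chain $\Gamma_t$ in $\PP^k\setminus B_t$ whose boundary represents $Z_t$, and put
\[g(t)=(2\pi i)^{-k}\int_{\Gamma_t}\Omega(y)\in\C/\Z.\]
This is independent of the choice, because $(2\pi i)^{-k}\Omega(y)$ has integer periods and vanishes on each hyperplane of $\Pi$. One chain serves for all nearby $t$, so $g$ is holomorphic along the path. It equals $A(Q(t))$ for small $t$, and therefore $g(1)=A[Q]$ modulo $\Z$. But $\Omega(y)=0$ at $t=1$.
\end{proof}

\section{The polylogarithmic cocycle}\label{cocyclesec}
We now construct the function $L_V$. Let $V$ be a module of dimension $N\geq n$, and let $r=N-n+1$.

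For points $x_i=(v_i,\ell_i)\in X_V$, let $m_{ij}$ be the $r\times r$ matrix with $(a,b)$--entry $\ell_j^b(v_i^a)$. We add one more column index $*$, and let $m_{i*}$ be the identity matrix. These blocks form a colored matrix $Q$ with rows $(i,a)$ and columns $(j,b)$, the second entry being the color. We call $(x_0,\dots,x_k)$ \emph{non-degenerate} if every minor of $Q$ of size at most $N$ is non-zero, except for those that contain a column $(*,b)$ and no row of color $b$.

\begin{lemma}\label{extend}
A non-degenerate sequence, possibly empty, remains non-degenerate when any point of a dense Zariski open subset of $X_V$ is appended.
\end{lemma}
\begin{proof}
We show that each required minor is a non-zero polynomial in the new point. If it has a column $(*,b)$ and no old row of color $b$, then this column has a single non-zero entry, and we expand along it. So assume that there is no such column. By hypothesis, the block of old rows and old columns then has maximal rank, and the old vectors that occur are independent, as are the old covectors.

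Let $K$ be the space of combinations of old columns that vanish on the old rows. Its dimension is at most the number of new rows. A non-zero element of $K$ involves some covector, so its value on a new row is an affine function of the new vector with non-zero linear part. For general new vectors the old columns are therefore independent. The vectors of all the rows are then independent too, so the new covectors can be chosen to make the new columns arbitrary.
\end{proof}

For a non-degenerate sequence, factor $m_{ij}=m^-m^+$, with $m^-$ lower unitriangular and $m^+$ upper triangular, and define
\begin{equation}\label{path}
m_{ij}(t)=m^-(t)\big((1-t)I+t\,m^+\big),\qquad m^-(t)_{ab}=t^{a-b}m^-_{ab}.
\end{equation}
Let $m_{i*}(t)=I$. We obtain a polynomial path $Q(t)$ from $J$ to $Q$.

Let $F=(i_0,\dots,i_p)$ be a sequence of indices, and let $0=\alpha_0\leq\alpha_1\leq\dots\leq\alpha_r=p$. We denote by $F_\alpha$ the full colored set
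\[(i_0,1),\dots,(i_{\alpha_1},1),\ (i_{\alpha_1},2),\dots,(i_{\alpha_2},2),\ \dots,\ (i_{\alpha_{r-1}},r),\dots,(i_p,r),\]
and put $|\alpha|=\alpha_1+\dots+\alpha_{r-1}$. For sequences $F$ and $F'$ of length $n+1$, let
\[\A(F;F')=\sum_{\alpha,\alpha'}(-1)^{|\alpha|+|\alpha'|}A\big[Q(F_\alpha,F'_{\alpha'})\big],\]
where $Q(F_\alpha,F'_{\alpha'})$ is the submatrix of $Q(t)$ with the indicated rows and columns. It has size $N+1$ and weight $n$.

\begin{defn}\label{Ldef}
For a non-degenerate sequence of length $2n$, let
\[L_V(x_0,\dots,x_{2n-1})=-(-1)^{n(n+1)/2}\,\A(0,\dots,n;\ n,\dots,2n-1,*).\]
\end{defn}

\begin{ex}
If $N=n$ there is one color and a single term. Its matrix is $(1-t)J+tQ$, where $J$ has all entries $1$ and $Q$ has the rows $(\ell_n(v_i),\dots,\ell_{2n-1}(v_i),1)$, $0\leq i\leq n$. As $J$ has rank one, $D_j(t)/t^{j-1}$ has degree at most one. The arguments of the polylogarithms are thus rational functions of the numbers $\ell_j(v_i)$.
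\end{ex}

The function $L_V$ is $\GL(V)$--invariant. Let $\delta$ denote the usual alternating coboundary.

\begin{prop}\label{cocycle}
The function $\delta L_V$ is integer valued. It is locally constant outside a nowhere dense semialgebraic set.
\end{prop}
\begin{proof}
Put $E(F)=\sum(-1)^{|\alpha|}F_\alpha$. Modulo sets that are not full, we have $\partial E=(-1)^{r-1}E\partial$. Indeed, $(i_j,a)$ has position $j+a-1$ in $F_\alpha$. If $i_j$ occurs only once, deleting it lowers $|\alpha|$ by $r-a$ and gives a term of $(-1)^{r-1}E\partial F$, and each such term arises once. The other terms cancel in pairs: deleting the last element of color $a<r$ has the same result as lowering $\alpha_a$ by one and deleting the first element of color $a+1$.

By Lemma \ref{props}(i) and (iv), $\A$ thus vanishes on boundaries in either variable. Up to the sign in Definition \ref{Ldef}, $\delta L_V(x_0,\dots,x_{2n})$ is
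\begin{multline*}
\sum_{j\leq n}(-1)^j\A(0,\dots,\hat\jmath,\dots,n+1;\ n+1,\dots,2n,*)\\
+\sum_{j>n}(-1)^j\A(0,\dots,n;\ n,\dots,\hat\jmath,\dots,2n,*).
\end{multline*}
By the relation in the first variable, the first sum equals the missing term $j=n$ of the second. The relation in the second variable now gives
\begin{equation}\label{defect}
\delta L_V(x_0,\dots,x_{2n})=\pm\A(0,\dots,n;\ n,\dots,2n).
\end{equation}
At $t=1$ each matrix on the right pairs $N+1$ vectors of $V$ with $N+1$ covectors, so it is singular. Proposition \ref{integer} gives the first claim.

Write each minor in \eqref{defect} as $D'(t)D''(t,x)$, where $D'$ is its largest factor that is independent of $x$. For each $t$, the equation $D''(t,x)=0$ defines a proper complex subvariety. The $x$ for which some $D''$ vanishes on $[0,1]$ therefore form a semialgebraic set of positive codimension. Near any other $x$ one path of integration can be used, so $\delta L_V$ is continuous there.
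\end{proof}

\begin{lemma}\label{invariance}
The value of $L_V$ does not depend on $\ell_0$. It is unchanged if we add to each $v_0^a$ a combination of $v_0^1,\dots,v_0^{a-1}$, provided the sequence stays non-degenerate. It is also unchanged if we multiply all $v_i^a$ by $\tau_a\in\C^*$ and all $\ell_i^a$ by $\tau_a^{-1}$.
\end{lemma}
\begin{proof}
The covectors $\ell_0$ do not occur, and the last operation multiplies every minor of $Q(t)$ by a constant. By \eqref{path}, the change of $v_0$ multiplies all $m_{0j}(t)$ with $j\neq*$ from the left by one lower unitriangular matrix, which is the identity at $t=0$.

Consider a term of $L_V$. Let its rows with index $0$ be $(0,1),\dots,(0,a)$, and let its columns with index $*$ be $(*,b),\dots,(*,r)$. Each color below $a$ occurs in only one row, and each color above $b$ in only one column. If $a>b$, the term vanishes by Lemma \ref{props}(v). If $a\leq b$, the rows $(0,1),\dots,(0,a-1)$ are zero in the $*$--columns, so the change just adds multiples of these rows to later rows. Every full minor contains these rows, and is therefore unchanged.
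\end{proof}

Choose a basis $e_1,\dots,e_N$ of $V$ of weight vectors for $\mu$, in order of decreasing weight. Then $U$ acts by upper unitriangular matrices, so a coset $gU$ determines the frame $v_0=(ge_1,\dots,ge_r)$ up to the changes in Lemma \ref{invariance}. We call an ideal tuple non-degenerate if it is so for some such change of $v_0$ and some $\ell_0$. If $X_V$ is a factor of $X$, then $L_V$ is defined on all non-degenerate tuples in the sense of Section \ref{relsec}. Proposition \ref{cocycle} holds for ideal tuples too, as $\GL(V)$ is transitive on frames. By Lemma \ref{extend}, the degenerate tuples of length at most $2n+1$ form an exceptional set for which every non-degenerate tuple is generic.

\subsection{The cocycle near the diagonal}
Call a non-ideal tuple \emph{narrow} if all its matrices $m_{ij}$ are within $\varepsilon$ of the identity. We fix $\varepsilon$ so that $Q(t)$ is then small for $|t|\leq2$. On narrow tuples each $A[Q]$ is simply $A(Q(1))$. Hence $L_V$ extends holomorphically to all narrow tuples, and by \eqref{defect} and Lemma \ref{props}(ii) it satisfies $\delta L_V=0$ there.

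Every class in $H_{2n-1}(G)$ comes from a cycle $z$ in a finite simplicial complex $Z$ of dimension $2n-1$ carrying a flat bundle. We thicken $Z$ to a manifold. The associated $Y_V$--bundle has a smooth section $s$, since $Y_V$ is $(2n-2)$--connected. We say that a labeling of a fine subdivision of $Z$ is \emph{adapted} to $s$ if the $X_V$--components of the labels are sufficiently close to the values of $s$. Generic adapted labelings exist by density.

\begin{prop}\label{local}
For an adapted labeling, $L_V(z)=\int_zs^*\theta_V$ in $\C$.
\end{prop}
\begin{proof}
As $L_V$ is a cocycle on narrow tuples, we may move the labels to the values of $s$. Recall the comparison of Alexander--Spanier and de Rham cohomology \cite[\S1]{CM}. There is a natural map $\omega$ from smooth cochains defined near the diagonal to forms, with $\omega(f_0\otimes\dots\otimes f_k)=f_0\,df_1\wedge\dots\wedge df_k$. It takes $\delta$ to $d$ and cup products to wedge products, and the value of a cocycle $f$ on a fine cycle is the integral of $\omega(f)$.

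The form $\omega(L_V)$ on $Y_V$ is closed, holomorphic and invariant. Invariant holomorphic forms on $Y_V$ are the same as invariant complex forms on $U(N)/U(n-1)$, and these compute its cohomology. So $\omega(L_V)-\theta_V$ is the differential of an invariant form, provided that $\omega(L_V)$ has integral $-1$ over the standard sphere. It remains to check this.

On the standard sphere the matrices in Definition \ref{Ldef} are block diagonal by color, and the blocks of color less than $r$ have all entries $1$. Such a matrix is singular unless $|\alpha|=|\alpha'|=0$. Integrating over the torus in the remaining term reduces us to $r=1$. We then have
\[(2\pi i)^n\A(0,\dots,n;\ n,\dots,2n-1,*)=(-1)^n\int_{[v_0,\dots,v_n]}d\log\ell_n\wedge\dots\wedge d\log\ell_{2n-1}.\]
The integral is the product of a function that is $1/n!$ on the diagonal and the determinant of the pairing of the vectors $v_1-v_0,\dots,v_n-v_{n-1}$ with the covectors $\ell_n,\ell_{n+1}-\ell_n,\dots,\ell_{2n-1}-\ell_{2n-2}$. In coordinates this determinant is a sum of cup products, and $\omega$ takes the integral to
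\[\sum_{k_1,\dots,k_n}\ell_{k_1}\,dv_{k_1}\cdots dv_{k_n}\,d\ell_{k_2}\cdots d\ell_{k_n}=(-1)^{n(n-1)/2}(\ell\,dv)\wedge(d\ell\wedge dv)^{n-1},\]
where subscripts now denote coordinates. For $\ell=\bar v$, Stokes' theorem shows that $(\ell\,dv)\wedge(d\ell\wedge dv)^{n-1}$ has integral $(2\pi i)^n$ over the unit sphere. With the sign in Definition \ref{Ldef} we get $-1$.
\end{proof}

\begin{thm}\label{chern}
Modulo $\Z$, the function $L_V$ is a cocycle on non-degenerate tuples, and it represents $\hat c_V\circ\Psi$ on $H_{2n-1}(G,U)$.
\end{thm}
\begin{proof}
It is a cocycle by Proposition \ref{cocycle}, and it represents $\hat c_V$ on $H_{2n-1}(G)$ by Proposition \ref{local}. The map $\varphi$ multiplies the frame of a coset by the eigenvalues $\tau_a$ of $\mu(2)$ on $e_1,\dots,e_r$. Extend it to $S$ by the last operation in Lemma \ref{invariance}. The resulting equivariant map of tuples induces $\varphi$ on homology and preserves $L_V$. Now apply Lemma \ref{psi}.
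\end{proof}

\section{The complex of step functions}\label{stepsec}
In this section we show that step functions compute the cohomology of classifying spaces. Our reference for semialgebraic sets is \cite{BCR}.

Let $\Lambda$ be an abelian group. A \emph{step function} on a semialgebraic manifold is a function to $\Lambda$ with finite image and semialgebraic fibers. We identify step functions that agree outside a nowhere dense set.

Let $H$ be an algebraic subgroup of $G$. Let $\N_p\subset S^{p+1}$, $p\geq0$, be open, $H$--invariant semialgebraic sets that are closed under deleting an entry and under appending a copy of an entry. We have two examples in mind: all non-ideal tuples, and the narrow ones. The quotient $\N_p/H$ is an open subset of $(H\backslash G)\times(S^{p+1}/G)$, so it is a semialgebraic manifold. We denote the realization of the semi-simplicial space $\N_\bullet/H$ by $\|\N/H\|$. For $\N_p=S^{p+1}$ it is a model of $BH$.

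\begin{thm}\label{stepthm}
The cohomology of the complex of $H$--invariant step functions on the sets $\N_p$ is isomorphic to $H^*(\|\N/H\|;\Lambda)$, naturally in $\Lambda$. Moreover, for a step cocycle $f$ of degree $k$ there is an invariant, nowhere dense semialgebraic set of tuples of length at most $k+1$ with the following property. On the discrete semi-simplicial set of orbits of tuples with no subsequence in this set, the pullback of the class of $f$ is represented by $f$ itself.
\end{thm}
\begin{proof}
For a semialgebraic manifold $T$, let $\mathcal D^q(T)$ be the group of cooriented semialgebraic chains of codimension $q$ with closed supports and coefficients in $\Lambda$. Such a chain is a step function, twisted by coorientations, on a semialgebraic submanifold of codimension $q$, and subsets of higher codimension are ignored. In particular, $\mathcal D^0(T)$ is the group of step functions.

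With the boundary map, $\mathcal D^*(T)$ is the direct limit of the relative simplicial chain complexes, with twisted coefficients, of the triangulations of a compactification of $T$. By Poincar\'e duality it computes $H^*(T;\Lambda)$. More precisely, its sheafification is a resolution of $\Lambda$, and the resulting map $\mathcal D^*(T)\to R\Gamma(T;\Lambda)$ is a quasi-isomorphism; compare \cite[\S9.2]{KS}. These constructions commute with pullback by submersions. Hence the double complex
\[\mathcal D^{p,q}=\mathcal D^q(\N_p/H)\]
computes $H^*(\|\N/H\|;\Lambda)$. We claim that for each $q\geq1$ the row $(\mathcal D^{*,q},\delta)$ is acyclic. Projection onto the row $q=0$ then gives the isomorphism.

Regard $c\in\mathcal D^{p,q}$ as an invariant chain in $S^{p+1}$. At a smooth point of its support, let $j$ be the last index such that the tangent space of the support does not contain that of the $j$--th factor. This index exists because $q\geq1$, and it is a semialgebraic function of the point. It thus splits $\mathcal D^{p,q}$ into summands $\mathcal D^{p,q}_j$, $0\leq j\leq p$.

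Let $d_i$ be the map that deletes the $i$--th entry. The pullback $d_i^*$ raises $j$ by one if $i\leq j$, and preserves it if $i>j$. We can therefore filter the row by $j$, and the filtration is finite in each degree. It is enough to prove that $\mathcal D_j^{*,q}$ is acyclic for the differential $\delta'=\sum_{i>j}(-1)^id_i^*$.

The support of $c\in\mathcal D_j^{p,q}$ is tangent to the last $p-j$ factors. Its projection $W$ to $S^{j+1}$ thus has codimension $q$, and $c$ is a twisted step function on $(W\times S^{p-j})\cap\N_p$. Choose a semialgebraic chart $\gamma$ of $G$ with $\gamma(0)=1$. For $x=(g,\xi)\in S$ and small $\eta=(\eta',\eta'')\in\R^{\dim G}\times X=\R^e$, put
\[x+\eta=(g\gamma(\eta'),\ \xi+g\eta'').\]
This is equivariant in $x$. Let $hc=0$ if $p=j$, and otherwise let
\[hc(x_0,\dots,x_{p-1})=(-1)^p\lim_{\eta_1\to0^+}\cdots\lim_{\eta_e\to0^+}c(x_0,\dots,x_{p-1},x_0+\eta).\]
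By our assumptions on $\N$, the tuple on the right is in $\N_p$ for small $\eta$. The limits exist, since a step function of one variable is constant just to the right of $0$, and they are semialgebraic by the Tarski--Seidenberg theorem. A non-zero polynomial does not vanish for $0<\eta_e\ll\dots\ll\eta_1\ll1$. So changing $c$ on a set of lower dimension changes $hc$ only on a set of lower dimension. Thus $hc$ is a well defined element of $\mathcal D_j^{p-1,q}$. Since $\delta'$ never deletes $x_0$, the usual cone computation gives $h\delta'+\delta'h=\mathrm{id}$. This proves the claim.

Finally, extend $f$ to a cocycle of the double complex. Take the closure of the union of the discontinuities of $f$ and the supports of the components with $q\geq1$. The tuples with no subsequence in this set form an open semi-simplicial subspace. On it the extended cocycle is just the locally constant function $f$, and the last statement follows.
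\end{proof}

\section{The simplicial formula}\label{mainsec}
Let $(P,u)$ be arbitrary, and write $P=\sum\lambda_jP_{V_j}$ as in Lemma \ref{span}. Put $X=\prod X_{V_j}$, $Y=\prod Y_{V_j}$ and $L=\sum\lambda_jL_{V_j}$.

\begin{thm}\label{main}
There are a $G$--invariant step function $\beta$ on tuples of length $2n$, with values in $\C/\Z$, and an exceptional set $\Sigma$, such that $L+\beta$ is a cocycle on generic tuples and represents $\hat c_{P,u}\circ\Psi$ on $H_{2n-1}(G,U)$. In particular, for every tame $(2n-1)$--manifold, every decorated boundary-unipotent representation $\rho$, and every triangulation with a generic labeling,
\begin{equation}\label{formula}
\hat c_{P,u}(\rho)=\sum_\Delta\epsilon_\Delta\Big(\sum_j\lambda_jL_{V_j}(\Delta)+\beta(\Delta)\Big)\in\C/\Z.
\end{equation}
If the $\lambda_j$ are integers and $u=\sum\lambda_jc_n(V_j)$, then \eqref{formula} holds with $\beta=0$ for every non-degenerate labeling.
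\end{thm}
\begin{proof}
The last statement follows from Theorem \ref{chern}. In the general case we enlarge $\Sigma$ finitely many times, so that the identities between step functions below, and the last part of Theorem \ref{stepthm}, hold on generic tuples. We begin with non-ideal tuples.

\emph{Step 1: a cocycle.} By Proposition \ref{cocycle}, $\delta L_{V_j}$ is an integer valued step cocycle. By Theorem \ref{stepthm} it has a class in $H^{2n}(BG;\Z)$. By Theorem \ref{chern} the pullback of this class to $BG^\delta$ is the Bockstein of $\hat c_{V_j}$, which is $-c_n(V_j)$. Milnor \cite{Milnor} proved that $H^*(BG;\Z)\to H^*(BG^\delta;\Z)$ is injective for every Lie group with finitely many components. So the class of $\delta L_{V_j}$ is $-c_n(V_j)$ already on $BG$.

The class of $\delta L$ in $H^{2n}(BG;\C)$ is then the image of $-u$, and it vanishes in $H^{2n}(BG;\C/\Z)$. By Theorem \ref{stepthm} there is an invariant step function $\beta_0$ with $\delta(L+\beta_0)=0$ in $\C/\Z$.

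\emph{Step 2: its value on a cycle.} Let $\N$ consist of the tuples that are narrow for all $V_j$. On $\N$ we have $\delta L=0$, so $\beta_0$ is a step cocycle there and defines a class on $\|\N/G\|$. The tuples whose $X$--components all equal one point of $Y$ form a subspace with realization $Y_G$. Restricting to it gives a homomorphism $\kappa_0\colon H_{2n-1}(Y_G)\to\C/\Z$.

Let $z$ be a cycle in a finite $(2n-1)$--complex $Z$ with a flat bundle, let $s$ be a section of the associated $Y$--bundle, and choose a generic labeling adapted to $s$. We claim that $\beta_0(z)=\kappa_0(s_*z)$. By Theorem \ref{stepthm}, it is enough to show that the map $Z\to\|\N/G\|$ given by the labeling is homotopic to the classifying map $Z\to Y_G\subset\|\N/G\|$ of $s$.

First move the $X$--components of the labels to the values of $s$. Over a closed simplex $\Delta$, a flat trivialization turns $s$ into a map $\Delta\to Y$, and this induces a map
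\[\|(G\times\Delta)^{\bullet+1}\|\to\|\N/G\|.\]
These maps are compatible with faces, and their sources are contractible. Over $\Delta$, both of our maps factor through this source, again compatibly with faces. A homotopy between them is now constructed by induction over the skeleta, and the claim follows.

Combining the claim with Proposition \ref{local} and Lemma \ref{kappa}, we get
\begin{equation}\label{diff}
(L+\beta_0)(z)-\hat c_{P,u}(z)=(\kappa_0-\kappa)(s_*z).
\end{equation}

\emph{Step 3: correcting the class.} Apply \eqref{diff} to the trivial bundle over a sphere, with an arbitrary section. The left hand side is zero, since $z$ is zero in $H_{2n-1}(G)$. So $\kappa_0-\kappa$ vanishes on the image of $\pi_{2n-1}(Y)=H_{2n-1}(Y)$. As $Y$ is $(2n-2)$--connected, the sequence
\[H_{2n-1}(Y)\to H_{2n-1}(Y_G)\to H_{2n-1}(BG)\to0\]
is exact. Hence $\kappa_0-\kappa$ comes from a class in $H^{2n-1}(BG;\C/\Z)$. Represent this class by a step cocycle $\beta_1$, and put $\beta=\beta_0-\beta_1$. By \eqref{diff}, $L+\beta$ represents $\hat c_{P,u}$ on $H_{2n-1}(G)$.

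\emph{Step 4: ideal tuples.} A $G$--invariant function $f$ on ideal tuples is the same as a $U$--invariant function $f'(x_1,\dots,x_k)=f(U,x_1,\dots,x_k)$. For a cochain defined on both kinds of tuples we have $(\delta f)'=f-\delta(f')$. Let $I=\delta L$, which is a step cocycle on both kinds. Then $\delta(I')=I=-\delta\beta$, so $\beta+I'$ is a $U$--invariant step cocycle of degree $2n-1$. The group $U$ is contractible, so Theorem \ref{stepthm} with $H=U$ gives a step function $\beta'$ with $\delta(\beta')=\beta+I'$. We use $\beta'$ to extend $\beta$ to ideal tuples. Then $L+\beta$ is a cocycle on all generic tuples.

Let $\varphi$ act on tuples as in the proof of Theorem \ref{chern}. Every class in $H_{2n-1}(G,U)$ has a representative $z$ such that $z$ and $\varphi z$ are both generic. As $L$ is $\varphi$--invariant, $(L+\beta)(\varphi z-z)$ lies in the subgroup generated by the finitely many values of $\beta$. Lemma \ref{psi} now shows that $L+\beta$ represents $\hat c_{P,u}\circ\Psi$.
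\end{proof}

\begin{ex}
For $G=\PSL(2,\C)$ the group $H^4(BG;\Z)$ is generated by $c_2$ of the adjoint module. Up to normalization, the complex volume in \cite{Zickert} is thus given by \eqref{formula} with $n=2$, $N=3$ and $\beta=0$.
\end{ex}

\begin{ex}
Let $G=\SO(2n,\C)$ and let $u$ be the Euler class. The two halves $V_\pm$ of $\bigwedge^n\C^{2n}$ have Chern characters that differ by $\prod_{j=1}^n(e^{x_j}-e^{-x_j})$. Hence, rationally,
\[c_n(V_+)-c_n(V_-)=(-1)^{n-1}2^n(n-1)!\,u.\]
The invariants of these two vector bundles give only the multiple $2^n(n-1)!\,\hat c_{P,u}$. Theorem \ref{main}, with $\lambda_\pm=\pm(-1)^{n-1}/(2^n(n-1)!)$, gives $\hat c_{P,u}$ itself.
\end{ex}

\begin{remark}
The function $L$ is given in closed form for all $G$ and $P$. The table $\beta$ is obtained once and for all from Theorem \ref{stepthm}, but we do not have a closed expression for it when $u$ is not an integral combination of Chern classes. We also make no claim that the multiple polylogarithms in \eqref{formula} can be replaced by classical ones.
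\end{remark}

\end{document}
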